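\documentclass[10pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}

\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\HH}{\widetilde{\mathcal{H}}}
\newcommand{\PP}{\widetilde{\mathcal{P}}}
\newcommand{\Ruin}{\mathcal{P}_S(u,T_u)}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\sS}{\widetilde{\sigma}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\QED}{\hfill$\Box$}

\begin{document}

\title[Parisian ruin without double sums]
{Parisian ruin over a finite-time horizon without double sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

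{\bf Abstract:} Let $R_u(t)=u+ct-X(t)$ be a risk process with Gaussian claims $X$.
D\c{e}bicki, Hashorva and Ji found the exact asymptotics, as $u\to\infty$, of the
probability that $R_u$ is negative throughout some interval of length $T_u$ that starts
in $[0,S]$. We give a short proof of their theorem in all three regimes. The probability
is written exactly as a single sum, whose limit is found by dominated convergence. One of
the original assumptions is not needed, and the existence and positivity of the
generalized Pickands constant are proved directly.

\section{Introduction}

An insurer starts with capital $u\ge0$, collects premiums at rate $c>0$, and has paid
claims $X(t)$ by time $t$. Its surplus is
\[
R_u(t)=u+ct-X(t),\qquad t\ge0.
\]
Under the Parisian convention, which came to risk theory from option pricing
\cite{CJY,DW}, a deficit counts as ruin only if it lasts for a grace period $T_u\ge0$.
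For a horizon $S\in(0,\infty)$ the probability of this event is
\[
\Ruin=\pk{\inf_{t\in[0,S]}\sup_{s\in[t,t+T_u]}R_u(s)<0}.
\]

For Gaussian $X$ and short grace periods, the exact asymptotics of $\Ruin$ is the main
result of D\c{e}bicki, Hashorva and Ji \cite[Theorem 3.3]{DHJ16}. Their proof follows the
double-sum method of Pickands and Piterbarg \cite{Pic,Pit}. Piterbarg's inequality reduces
the problem to a shrinking neighbourhood of $S$. This is cut into long blocks, a local
lemma is applied to all blocks at once, and Bonferroni's inequality leaves a double sum,
for which the authors refer to \cite{DHJ15}. Uniform versions of the local lemma and of
the double-maxima bound were later developed in \cite{DHL}. The recent extensions to
locally self-similar processes \cite{Nov} and to vector-valued processes \cite{INS} also
use double sums.

The proof given here rests on two exact identities. First, we cut time into blocks of
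fixed rescaled length and split the ruin event according to the block nearest to $S$ in
which a ruinous interval starts. This gives a single sum. Second, after regression on
one value of the process, ruin in any set of starting times says that one normal variable
lies below an independent threshold, see \eqref{eq:key}. That formula gives both a bound
on the terms of the sum and their pointwise limit, so dominated convergence applies.
No uniform local lemma is needed, and neither is the inequality of Piterbarg or of
Slepian. The dependence between distant blocks enters through a single estimate, which
has to tend to zero but need not be summable. The outside tools are the Borell--TIS and
Sudakov--Fernique inequalities, Kolmogorov's tightness criterion and the Gaussian change
of mean.

Several of the ideas have a history. Conditioning on one value of the process goes back
to \cite{Pic}. Splitting at the first or last exceedance is the device of O'Brien
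\cite{OB} and Albin \cite{Alb}. The closest precedent for our method is the proof of
Pickands' theorem by Albin and Choi \cite{AC}, which treats the supremum of a stationary
process through a grid whose mesh is then sent to zero. Working with blocks lets us omit
that discretization. Lemma \ref{lem:main}(b) plays the part of the anticlustering
condition for time series, see \cite{BS}. The shift identity \eqref{eq:shift} is the
change of measure used by Dieker and Yakir \cite{DY}. For the supremum functional,
formulas of the type \eqref{eq:H} and criteria for positivity appear in \cite{DH17,DH20}.
Other routes to Pickands' theorem go through sojourn times \cite{Ber,BHS}.

Section 2 contains the assumptions and the constants, and Section 3 the theorem. The
proofs are in Section 4. The Appendix states the standard inequalities and derives from
them the one Gaussian lemma that we use.

\section{Preliminaries}

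Throughout, $\{X(t),t\ge0\}$ is a centered Gaussian process with continuous sample paths.
Its standard deviation $\sigma(\cdot)$ is then continuous. We take two assumptions from
\cite{DHJ16}.

{\bf Assumption A1}. On $[0,S]$ the function $\sigma$ has its maximum $\sS$ at $S$ and
nowhere else. For some $\beta_1,\beta_2,A>0$ and $A_\pm\ne0$, as $s\downarrow0$,
\[
\sigma(S-s)=\sS-As^{\beta_1}(1+o(1)),\qquad \sigma(S+s)=\sS-A_\pm s^{\beta_2}(1+o(1)).
\]

{\bf Assumption A2}. For some $\alpha\in(0,2]$ and $D>0$,
\[
1-\Cov\left(\frac{X(t)}{\sigma(t)},\frac{X(s)}{\sigma(s)}\right)=D|t-s|^\alpha(1+o(1)),
\qquad s,t\to S.
\]

For a continuous function $f$, a set $J\subset\R$ and $T\ge0$, put
\[
F^T_J(f)=\sup_{t\in J}\inf_{s\in[0,T]}f(t-s).
\]
Then $F^T_J(f)\le\sup_Jf$, $F^T_J(f+a)=F^T_J(f)+a$ for constants $a$, and
$F^T_{J\cup J'}=\max(F^T_J,F^T_{J'})$. For compact $J$ the map $(T,f)\mapsto F_J^T(f)$ is
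continuous with respect to locally uniform convergence of $f$.

Let $\{B_\alpha(t),t\in\R\}$ be a fractional Brownian motion with
$\Var(B_\alpha(t))=|t|^\alpha$, and set $W(t)=\sqrt2B_\alpha(t)-|t|^\alpha$. For $b_1>0$,
$b_2\in\R$ and $\beta\ge\alpha$ let
\begin{equation}\label{eq:hstar}
h_*(t)=b_1|t|^\alpha I_{(t>0)}+b_2|t|^\alpha I_{(t\le0,\ \alpha=\beta)}.
\end{equation}
In this notation the generalized Pickands and Piterbarg constants of \cite{DHJ16} are
\begin{align*}
\HH_\alpha(T)&=\lim_{\lambda\to\infty}\frac{\HH_\alpha(\lambda,T)}{\lambda},&
\HH_\alpha(\lambda,T)&=\E{e^{F^T_{[0,\lambda]}(W)}},\\
\PP^{b_1,b_2}_{\alpha,\beta}(T)&=\lim_{\lambda\to\infty}\PP^{b_1,b_2}_{\alpha,\beta}(\lambda,T),&
\PP^{b_1,b_2}_{\alpha,\beta}(\lambda,T)&=\E{e^{F^T_{[0,\lambda]}(W-h_*)}}.
\end{align*}

\begin{prop}\label{prop:const}
For all $\alpha\in(0,2]$ and $T\ge0$, both limits exist and lie in $(0,\infty)$. Moreover,
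\begin{equation}\label{eq:H}
\HH_\alpha(T)=\lim_{n\to\infty}\E{e^{F^T_{[-n,1]}(W)}-e^{F^T_{[-n,0]}(W)}}
=\E{\Bigl(e^{F^T_{[0,1]}(W)}-e^{F^T_{(-\infty,0]}(W)}\Bigr)_+}.
\end{equation}
\end{prop}

We write $\varphi$ and $\Psi$ for the standard normal density and tail function, and
$\Rightarrow$ for convergence in distribution.

\section{Main Result}

\begin{theo}[D\c{e}bicki, Hashorva and Ji]\label{thm:main}
Suppose that {\bf A1} and {\bf A2} hold with $\beta_1\le\beta_2\le1$, and put
$v=(u+cS)/\sS$. The following hold as $u\to\infty$, with
$\hT=D^{1/\alpha}\sS^{-2/\alpha}T$.

(i) If $\alpha<\beta_1$ and $T_uu^{2/\alpha}\to T\in[0,\infty)$, then
\[
\Ruin\sim\HH_\alpha(\hT)\,\Gamma\left(\frac1{\beta_1}+1\right)D^{\frac1\alpha}
A^{-\frac1{\beta_1}}\sS^{\frac3{\beta_1}-\frac2\alpha}u^{\frac2\alpha-\frac2{\beta_1}}\Psi(v).
\]

(ii) If $\alpha=\beta_1$ and $T_uu^{2/\alpha}\to T\in[0,\infty)$, then
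\[
\Ruin\sim\PP_{\alpha,\beta_2}^{A/(D\sS),\,A_\pm/(D\sS)}(\hT)\,\Psi(v).
\]

(iii) If $\alpha>\beta_1$, $T_uu^{2/\alpha}\to0$ and $T_uu^{2/\beta_2}\to0$, then
\[
\Ruin\sim\Psi(v).
\]
\end{theo}

\begin{remark}
The statement in \cite{DHJ16} has a third assumption, {\bf A3}, which is a H\"older bound
on $\E{(X(t)-X(s))^2}$. The proof below does not use it. We also allow $T_u=0$, the case
of classical ruin.
\end{remark}

\section{Proofs}

\subsection{Proof of Proposition \ref{prop:const}}

Write $M(J)=\exp F^T_J(W)$. Lemma \ref{lem:gauss} in the Appendix, applied to
$\sqrt2B_\alpha$, shows that $M(J)$ is integrable for bounded $J$ and that
$W(t)\to-\infty$ a.s.\ as $|t|\to\infty$.

Fix $a\in\R$. Under the probability measure $e^{W(a)}d\mathbb{P}$ the process $W$ is
Gaussian with the same covariance, and its mean at $t$ is
$-|t|^\alpha+\Cov(W(t),W(a))=|a|^\alpha-|t-a|^\alpha$. So under this measure
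$W(a+\cdot)-W(a)$ has the original law of $W$. Hence
\begin{equation}\label{eq:shift}
\E{M(a+J)}=\E{e^{W(a)}e^{F_J^T(W(a+\cdot)-W(a))}}=\E{M(J)}.
\end{equation}
For all integers $j$ and $n\ge0$ it follows that
\begin{align*}
\HH_\alpha(n+1,T)-\HH_\alpha(n,T)&=\E{M([j-n,j+1])-M([j-n,j])}\\
&=\E{\bigl(M([j,j+1])-M([j-n,j])\bigr)_+}.
\end{align*}
As $n\to\infty$ this decreases to the finite number
\[
d=\E{\bigl(M([j,j+1])-M((-\infty,j])\bigr)_+},
\]
which therefore does not depend on $j$. Taking Ces\`aro means and using monotonicity in
$\lambda$, we get $\HH_\alpha(\lambda,T)/\lambda\to d$, and \eqref{eq:H} follows. If $d$
were zero, then a.s.\ $M((-\infty,j])$ would have the same value for all integers $j$.
This is impossible, because that value is positive, while
$M((-\infty,j])\le\sup_{t\le j}e^{W(t)}\to0$ as $j\to-\infty$.

Finally, $\PP^{b_1,b_2}_{\alpha,\beta}(\lambda,T)$ is positive and nondecreasing in
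$\lambda$. By \eqref{eq:shift} with $T=0$, it is at most
$\HH_\alpha(1,0)\sum_{j\ge0}e^{-b_1j^\alpha}<\infty$. \QED

\subsection{Proof of Theorem \ref{thm:main}}

Below, $u$ is large, and the dependence on $u$ is mostly suppressed. The letter $C$
denotes constants that do not depend on $u$, $k$ or $n$.

\underline{Change of scale.} Put
\[
q=(Dv^2)^{-1/\alpha},\qquad \ell=q^{-1}(Av^2/\sS)^{-1/\beta_1},\qquad
\tau=T_u/q,\qquad \psi=\varphi(v)/v.
\]
Then $\psi\sim\Psi(v)$ and $\tau\to\hT$, where $\hT=0$ in case (iii). We measure time
backwards from $S$ in units of $q$, and define
\[
Z(t)=\frac{X(S-qt)}{\sigma(S-qt)},\qquad
h(t)=v^2\left(\frac{\sS}{\sigma(S-qt)}-1\right)-\frac{cvqt}{\sigma(S-qt)}.
\]
With these definitions,
\begin{equation}\label{eq:barrier}
R_u(S-qt)<0\iff vZ(t)>v^2+h(t).
\end{equation}
Let $r(s,t)=\E{Z(s)Z(t)}$. As $u\to\infty$ and $qs,qt\to0$, {\bf A1} and {\bf A2} give
\begin{equation}\label{eq:asym}
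v^2(1-r(s,t))\sim|t-s|^\alpha,\qquad
h(t)\sim\begin{cases}(t/\ell)^{\beta_1},&t>0,\\
(A_\pm/\sS)\,v^2|qt|^{\beta_2},&t<0.\end{cases}
\end{equation}
Here the premium term in $h$ is of relative size $O(1/v)$, since $\beta_1,\beta_2\le1$.
We can therefore fix $\theta\in(0,S/2)$ so small that, for large $u$ and
$|qs|,|qt|\le2\theta$, the functions $Z$ and $h$ are well defined and continuous, and
\begin{equation}\label{eq:bounds}
\begin{gathered}
\tfrac12|t-s|^\alpha\le v^2(1-r(s,t))\le2|t-s|^\alpha,\qquad r(s,t)\ge\tfrac12,\\
h(t)\ge\tfrac12(t/\ell)^{\beta_1}\quad\text{if }t\ge0.
\end{gathered}
\end{equation}
Let $N=\lceil\theta/q\rceil$. For a compact interval $J\subset[0,N+1]$, let
\[
\EE(J)=\bigl\{\text{for some }t\in J,\ R_u<0\text{ on }[S-qt,\,S-qt+T_u]\bigr\},
\]
and write $\EE[a,b]$ for $\EE([a,b])$. A ruinous interval that starts in $[0,S-\theta]$
forces $\sup_{[0,S-\theta]}X>u$. Since $\max_{[0,S-\theta]}\sigma<\sS$, this has
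probability $o(\psi)$ by the Borell--TIS inequality. Thus
\begin{equation}\label{eq:loc}
\Ruin=\pk{\EE[0,N]}+o(\psi).
\end{equation}

\underline{Regression on one value.} For real $k\in[0,N]$ and $|q(k+t)|\le2\theta$, put
$\rho(t)=r(k,k+t)\in[\frac12,1]$ and
\[
G_k(t)=v\bigl(Z(k+t)-\rho(t)Z(k)\bigr),\qquad
V_k(t)=\frac{G_k(t)-v^2(1-\rho(t))-h(k+t)}{\rho(t)}.
\]
The variable $\xi_k=v(v-Z(k))$ is independent of $G_k$, and hence of $V_k$. Its density
at $x$ is $\psi e^{x-x^2/(2v^2)}$. By \eqref{eq:barrier}, we have $R_u(S-q(k+t))<0$ if and
only if $\xi_k<V_k(t)$. Consequently
\begin{equation}\label{eq:key}
\EE(k+J)=\{\xi_k<F^\tau_J(V_k)\},\qquad
\pk{\EE(k+J)}=\psi\,\E{e_v\bigl(F^\tau_J(V_k)\bigr)},
\end{equation}
where
\[
e_v(y)=\int_{-\infty}^ye^{x-x^2/(2v^2)}\,dx.
\]
Note that $e_v(y)\le e^y$, and that $e_v(y)\to e^y$ locally uniformly as $v\to\infty$.

We have $G_k(0)=0$ and
\begin{equation}\label{eq:var}
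\Var(G_k(t)-G_k(s))=2v^2\bigl(1-r(k+s,k+t)\bigr)-v^2\bigl(\rho(t)-\rho(s)\bigr)^2
\le4|t-s|^\alpha,
\end{equation}
so Lemma \ref{lem:gauss} applies to every $G_k$. Also, by \eqref{eq:bounds}, for
$k+t\ge0$,
\begin{equation}\label{eq:V}
V_k(t)\le\frac{G_k(t)-\frac12|t|^\alpha}{\rho(t)}-h(k+t)
\le2\,G_k(t)_+-\tfrac12\Bigl(\frac{k+t}{\ell}\Bigr)^{\beta_1}.
\end{equation}

\begin{lem}\label{lem:main}
(a) For $0\le k\le N$,
\[
\pk{\EE[k,k+1]}\le C\psi\exp\bigl(-\tfrac12(k/\ell)^{\beta_1}\bigr).
\]
(b) For $1\le n\le k\le N$,
\[
\pk{\EE[k,k+1]\cap\EE[0,k-n]}\le C\psi\,n^{-\alpha/4}.
\]
(c) Let $k$ and $J$ depend on $u$, with $k+J\subset[0,N]$ and with $J$ inside a fixed
bounded set. If $F^\tau_J(V_k)\Rightarrow\eta$, then
$\pk{\EE(k+J)}/\psi\to\E{e^\eta}$. This applies with $\eta=F^{\hT}_J(W-g)$ when $J$ is
fixed, $kq\to0$ and $h(k+\cdot)\to g$ locally uniformly.
\end{lem}

{\it Proof.} (a) Combine \eqref{eq:key}, \eqref{eq:V} and Lemma \ref{lem:gauss}(a).

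(b) By the first identity in \eqref{eq:key}, the probability is at most
\[
\psi\,\E{\exp\min\Bigl(\sup_{[0,1]}V_k,\ \sup_{[-k,-n]}V_k\Bigr)}.
\]
Let $\Omega$ be the event that $G_k(t)>|t|^\alpha/4$ for some $t\in[-k,-n]$. Off $\Omega$,
the first inequality in \eqref{eq:V} gives $\sup_{[-k,-n]}V_k\le-n^\alpha/4$. On $\Omega$
we use $\sup_{[0,1]}V_k\le2\sup_{[0,1]}G_k$. By the Cauchy--Schwarz inequality and Lemma
\ref{lem:gauss}, the expectation is at most
\[
e^{-n^\alpha/4}+\Bigl(\E{e^{4\sup_{[0,1]}G_k}}\,\pk{\Omega}\Bigr)^{1/2}\le Cn^{-\alpha/4}.
\]

(c) The variables $e_v(F^\tau_J(V_k))$ converge in distribution to $e^\eta$. They are
bounded in $L^2$ by \eqref{eq:V} and Lemma \ref{lem:gauss}(a). So their means converge,
and \eqref{eq:key} gives the first claim.

Now let $kq\to0$. By \eqref{eq:asym}, $v^2(1-\rho(t))\to|t|^\alpha$ and $\rho(t)\to1$
locally uniformly. In particular $v^2(\rho(t)-\rho(s))^2=O(v^{-2})$, so the variance in
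\eqref{eq:var} tends to $2|t-s|^\alpha$. The bound in \eqref{eq:var} gives tightness, and
thus $G_k\Rightarrow\sqrt2B_\alpha$ in $C(I)$ for every compact interval $I$. Hence
$V_k\Rightarrow W-g$ in the same sense. The second claim follows from $\tau\to\hT$ and the
continuity of $(T,f)\mapsto F_J^T(f)$. \QED

\medskip
Summing (a) over consecutive blocks gives
\begin{equation}\label{eq:tail}
\pk{\EE[a,N]}\le C\psi\sum_{j\ge0}\exp\Bigl(-\tfrac12\Bigl(\frac{a+j}{\ell}\Bigr)^{\beta_1}\Bigr),
\qquad 0\le a\le N.
\end{equation}
In view of \eqref{eq:loc}, it remains to find the asymptotics of $\pk{\EE[0,N]}$. The three
cases differ in the behaviour of
\begin{equation}\label{eq:ell}
\ell\sim D^{\frac1\alpha}A^{-\frac1{\beta_1}}\sS^{\frac3{\beta_1}-\frac2\alpha}
u^{\frac2\alpha-\frac2{\beta_1}}.
\end{equation}

\underline{(i) $\alpha<\beta_1$:} Here $\ell\to\infty$. Put $\Delta_0=\pk{\EE[0,1]}$,
\[
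\Delta_k=\pk{\EE[k,k+1]\setminus\EE[0,k]},\qquad k=1,\dots,N-1,
\]
and $\Delta_k=0$ for $k\ge N$. These are the probabilities of disjoint events with union
$\EE[0,N]$, so
\begin{equation}\label{eq:sum}
\frac{\pk{\EE[0,N]}}{\ell\psi}=\frac1\ell\sum_{k\ge0}\frac{\Delta_k}{\psi}
=\int_0^\infty\frac{\Delta_{\lfloor\ell y\rfloor}}{\psi}\,dy.
\end{equation}
By Lemma \ref{lem:main}(a), the integrand is at most
$C\exp(-\frac12(y-1)_+^{\beta_1})$ once $\ell\ge1$.

Fix $y>0$ and let $k=\lfloor\ell y\rfloor$. Then $k\to\infty$ and $kq\to0$, and
$h(k+\cdot)\to y^{\beta_1}$ locally uniformly by \eqref{eq:asym}. For fixed $n\ge1$ put
\[
\Delta_{k,n}=\pk{\EE[k,k+1]\setminus\EE[k-n,k]}=\pk{\EE[k-n,k+1]}-\pk{\EE[k-n,k]}.
\]
Parts (b) and (c) of Lemma \ref{lem:main} give, respectively,
\[
0\le\frac{\Delta_{k,n}-\Delta_k}{\psi}\le Cn^{-\alpha/4},\qquad
\frac{\Delta_{k,n}}{\psi}\to e^{-y^{\beta_1}}
\E{e^{F^{\hT}_{[-n,1]}(W)}-e^{F^{\hT}_{[-n,0]}(W)}}.
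\]
Letting $n\to\infty$ after $u\to\infty$ and using \eqref{eq:H}, we get
$\Delta_k/\psi\to e^{-y^{\beta_1}}\HH_\alpha(\hT)$. By dominated convergence,
\eqref{eq:sum} tends to $\HH_\alpha(\hT)\,\Gamma(1/\beta_1+1)$. Together with
\eqref{eq:ell}, this proves (i).

\underline{(ii) $\alpha=\beta_1$:} Put $b_1=A/(D\sS)$ and $b_2=A_\pm/(D\sS)$. Now
$\ell=b_1^{-1/\alpha}$ is constant and $v^2q^{\beta_2}=q^{\beta_2-\alpha}/D$. So by
\eqref{eq:asym}, $h$ converges locally uniformly to the function $h_*$ in
\eqref{eq:hstar} with $\beta=\beta_2$. Lemma \ref{lem:main}(c) with $k=0$ gives, for fixed
$n$,
\[
\pk{\EE[0,n]}/\psi\to\PP^{b_1,b_2}_{\alpha,\beta_2}(n,\hT).
\]
By \eqref{eq:tail},
\[
0\le\pk{\EE[0,N]}-\pk{\EE[0,n]}\le C\psi\sum_{j\ge n}e^{-b_1j^\alpha/2}.
\]
Letting $n\to\infty$ proves (ii).

\underline{(iii) $\alpha>\beta_1$:} Here $\ell\to0$ and $\tau\to0$. Put $\ve=\sqrt\ell$.
Since $\ve/\ell\to\infty$, \eqref{eq:tail} gives $\pk{\EE[\ve,N]}=o(\psi)$. On the
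remaining interval, \eqref{eq:V} gives
\[
\inf_{[-\tau,0]}V_0\le F^\tau_{[0,\ve]}(V_0)\le2\sup_{[0,\ve]}G_0.
\]
As $G_0$ is tight and vanishes at $0$, we have $\sup_{[-\tau,\ve]}|G_0|\to0$ in
probability. On $[-\tau,0]$ we also have $v^2(1-\rho)\le2\tau^\alpha\to0$ and
$|h|\le Cv^2T_u^{\beta_2}\to0$. Therefore $F^\tau_{[0,\ve]}(V_0)\to0$ in probability, and
Lemma \ref{lem:main}(c) gives $\pk{\EE[0,\ve]}\sim\psi$. This proves (iii). \QED

\section{Appendix}

We use three textbook facts about centered continuous Gaussian processes $G,G'$ on a
compact interval.

{\it Borell--TIS inequality} \cite[Theorem 2.1.1]{AT}. The mean $m=\E{\sup G}$ is finite.
If $\Var(G(t))\le\varsigma^2$ for all $t$, then
$\pk{\sup G>m+x}\le e^{-x^2/(2\varsigma^2)}$ for $x>0$.

{\it Sudakov--Fernique inequality} \cite[Theorem 2.2.3]{AT}. If
$\Var(G(t)-G(s))\le\Var(G'(t)-G'(s))$ for all $s,t$, then $\E{\sup G}\le\E{\sup G'}$.

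{\it Kolmogorov's criterion} \cite[Corollary 16.9]{Kal}, applied to a high even moment.
For fixed $\alpha>0$, the processes with $G(0)=0$ and
$\Var(G(t)-G(s))\le4|t-s|^\alpha$ form a tight family in the uniform topology.

\begin{lem}\label{lem:gauss}
Let $G$ be a centered continuous Gaussian process on a closed interval $I\ni0$, with
$G(0)=0$ and $\Var(G(t)-G(s))\le4|t-s|^\alpha$ for some $\alpha\in(0,2]$. Let $n\ge1$.

(a) $\E{\exp\bigl(4\sup_{I\cap[-n,n]}G\bigr)}$ is bounded by a constant that depends only
on $\alpha$ and $n$.

(b) $\pk{G(t)>|t|^\alpha/4\text{ for some }t\in I\text{ with }|t|\ge n}\le Cn^{-\alpha/2}$,
where $C$ depends only on $\alpha$.
\end{lem}

{\it Proof.} Let $G^*(L)=\sup_{I\cap[-L,L]}G\ge0$. By the Sudakov--Fernique inequality and
self-similarity,
\[
\E{G^*(L)}\le2\,\E{\sup_{[-L,L]}B_\alpha}=CL^{\alpha/2}.
\]
Together with the Borell--TIS inequality for $\varsigma^2=4n^\alpha$, this gives (a). For
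(b), split the range into the sets $2^jn\le|t|\le2^{j+1}n$, $j\ge0$. By Markov's inequality
the probability is at most
\[
\sum_{j\ge0}\frac{4\,\E{G^*(2^{j+1}n)}}{(2^jn)^\alpha}\le Cn^{-\alpha/2}.
\]
This completes the proof. \QED

\end{document}
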